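\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\AW}{\mathit{AW}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\lecx}{\le_{\mathrm{cx}}}
\newcommand{\leicx}{\le_{\mathrm{icx}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{The sharp modulus of continuity of martingale couplings}
\author{Claude}
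\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Leskel\"a and Vihola proved that two probability kernels in the convex
(resp.\ increasing convex) order have a martingale (resp.\
submartingale) coupling which is measurable in the parameter. We
determine how much more regularity is available. On the real line, one
explicit coupling depends on its marginals with modulus $r\log(1/r)$,
from the Wasserstein distance to the adapted Wasserstein distance,
whenever a moment of order $p>1$ is bounded. For Lipschitz kernels with
a real parameter, we attain this modulus in the Wasserstein distance
with an absolute constant and no moment bound. The modulus is optimal:
we construct Lipschitz kernels on the unit interval for which no
martingale coupling does better. In higher dimensions, continuous
kernels have a coupling which is continuous outside a meagre set, and
even Lipschitz kernels can force a discontinuity at every point of any
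given meagre subset of the unit interval.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Parametrised martingale couplings}

Martingale couplings turn a comparison of the variability of two
distributions into a statement about a pair of random variables. When
the distributions depend on a parameter, or are known only
approximately, one would like the coupling to be as regular in the
parameter as the distributions are.

Let $\mP_1(\R^d)$ be the set of probability measures on $\R^d$ with a
finite first moment, and write $\mu(f)=\int f\,\ud\mu$. For
$\mu,\nu\in\mP_1(\R^d)$, the \emph{convex order} $\mu\lecx\nu$ means
that $\mu(f)\le\nu(f)$ for every convex $f$. The \emph{increasing convex
order} $\mu\leicx\nu$ asks this only of those convex $f$ which increase
in each coordinate. Let $\Gamma(\mu,\nu)$ be the set of laws of pairs
$(X,Y)$ with $X\sim\mu$ and $Y\sim\nu$. Let $\Gamma^*(\mu,\nu)$ be the
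subset of \emph{submartingale couplings}, for which $\E(Y\mid X)\ge X$.
Strassen \cite{strassen} showed that $\Gamma^*(\mu,\nu)$ is nonempty
exactly when $\mu\leicx\nu$.

If $\mu\lecx\nu$, then the means agree, so every element of
$\Gamma^*(\mu,\nu)$ is a \emph{martingale coupling}: $\E(Y\mid X)=X$.
Each existence statement below for the increasing convex order therefore
contains the corresponding statement for the convex order.

Let $P$ and $Q$ be probability kernels from a measurable space $S$ to
$\R^d$. Throughout, all kernels take their values in $\mP_1$. A
\emph{pointwise (sub)martingale coupling} of $P$ and $Q$ is a kernel $R$
from $S$ to $\R^d\times\R^d$ such that each $R_\theta$ is a
(sub)martingale coupling of $P_\theta$ and $Q_\theta$.

\begin{theorem}[Leskel\"a and Vihola {\cite[Theorem 1.3]{lv}}]
\label{th:lv}
The kernels $P$ and $Q$ have a pointwise submartingale coupling if and
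only if $P_\theta\leicx Q_\theta$ for every $\theta\in S$.
\end{theorem}

To go beyond measurability, we use the Wasserstein distance
\[
 W(\mu,\mu')=\inf_{\gamma\in\Gamma(\mu,\mu')}\int|x-x'|\,\ud\gamma .
\]
For couplings $\pi=\mu(\ud x)\pi_x(\ud y)$ and
$\pi'=\mu'(\ud x)\pi'_x(\ud y)$ we also use the \emph{adapted
Wasserstein distance}
\[
 \AW(\pi,\pi')=\inf_{\gamma\in\Gamma(\mu,\mu')}
 \int\big(|x-x'|+W(\pi_x,\pi'_{x'})\big)\,\ud\gamma ,
\]
which dominates $W(\pi,\pi')$. Continuity of a kernel refers to $W$.

\subsection{Main results}

Let $\mO_d$ be the set of pairs $(\mu,\nu)$ in $\mP_1(\R^d)$ with
$\mu\leicx\nu$. The \emph{distance} between two pairs is
$W(\mu,\mu')+W(\nu,\nu')$. A \emph{selection} is a map $\sR$ on $\mO_d$
with $\sR(\mu,\nu)\in\Gamma^*(\mu,\nu)$ for every pair. Any Borel
selection gives a pointwise coupling $R_\theta=\sR(P_\theta,Q_\theta)$
for all ordered kernels at once, by \cite[Lemmas 3.7 and C.1]{lv}.

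Our first result is that on the line there is a selection which is
Lipschitz up to one logarithm. Write $\log_+=\max\{\log,0\}$ and
$\tau_L(\nu)=\int_{|y|\ge L}|y|\,\nu(\ud y)$.

\begin{theorem}
\label{th:selection}
There is a selection $\sR$ on $\mO_1$ such that, for any pairs
$(\mu,\nu)$ and $(\mu',\nu')$ at distance $\eta>0$ and any $L>0$,
\begin{equation}
\label{eq:main}
 \AW\big(\sR(\mu,\nu),\sR(\mu',\nu')\big)
 \le\eta\Big(86+24\log_+\frac L\eta\Big)+4\tau_L(\nu)+4\tau_L(\nu').
\end{equation}
In particular, $\sR$ is continuous for $\AW$ on all of $\mO_1$. If the
absolute moments of order $p>1$ of $\nu$ and $\nu'$ are at most $M^p$,
where $M>0$, then
\begin{equation}
\label{eq:moment}
 \AW\big(\sR(\mu,\nu),\sR(\mu',\nu')\big)
 \le\eta\Big(94+\frac{24p}{p-1}\log_+\frac M\eta\Big).
\end{equation}
\end{theorem}

When the parameter is real, a different construction gives a bound for
$W$ which does not involve the tails at all.

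\begin{theorem}
\label{th:curve}
Let $P$ and $Q$ be kernels from $[0,1]$ to $\R$ such that
$P_\theta\leicx Q_\theta$ and
$W(P_\theta,P_{\theta'})+W(Q_\theta,Q_{\theta'})\le|\theta-\theta'|$ for
all $\theta,\theta'$. Then they have a pointwise submartingale coupling
$R$ with
\[
 W(R_\theta,R_{\theta'})\le200\,|\theta-\theta'|\,
 \log\frac{e}{|\theta-\theta'|}\qquad\text{for all }\theta\ne\theta'.
\]
\end{theorem}

The modulus in \eqref{eq:moment} and in Theorem~\ref{th:curve} is
optimal up to a constant factor. This is so even for the weaker distance
$W$, for measures on $[0,1]$, and with the second marginal held fixed.

\begin{theorem}
\label{th:lower}
There are kernels $P$ and $Q$ from $[0,1]$ to $[0,1]$, with $Q$
constant, $P_\theta\lecx Q_\theta$ and
$W(P_\theta,P_{\theta'})\le|\theta-\theta'|$, such that every pointwise
martingale coupling $R$ satisfies
\[
 \sup_{|\theta-\theta'|\le r}W(R_\theta,R_{\theta'})
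 \ge\frac1{420}\,r\log\frac1r\qquad\text{for all }0<r<\tfrac12 .
\]
Moreover, every such curve $\theta\mapsto R_\theta$ has infinite length.
In particular, there is no Lipschitz selection on $\mO_1$.
\end{theorem}

The last result describes what remains in higher dimensions. A map is of
\emph{Borel class one} if the preimages of open sets are $F_\sigma$
sets.

\begin{theorem}
\label{th:higher}
\leavevmode
\begin{enumerate}[(i)]
\item For every $d$ there is a selection on $\mO_d$ of Borel class one.
Continuous kernels $P_\theta\leicx Q_\theta$ from a topological space to
$\R^d$ have a pointwise submartingale coupling whose points of
discontinuity form a meagre set.
\item Let $d\ge2$ and let $E\subset[0,1]$ be meagre. There are Lipschitz
kernels $P_\theta\lecx Q_\theta$ from $[0,1]$ to a bounded subset of
$\R^d$ such that every pointwise martingale coupling is discontinuous at
every point of $E$.
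\end{enumerate}
\end{theorem}

The set $E$ in (ii) may have full Lebesgue measure.

\subsection{Related work}

On the line, qualitative stability is well understood. Juillet
\cite{juillet} proved that the left-curtain coupling is continuous in
its marginals, and that it is Lipschitz when $W$ is replaced on the
couplings by a semimetric designed for that coupling. Jourdain and
Margheriti \cite{jm} proved continuity of their inverse transform
martingale coupling, together with the bound $\E|Y-X|\le2W(\mu,\nu)$.
Stability of martingale optimal transport is due to Backhoff-Veraguas
and Pammer \cite{bp} and Wiesel \cite{wiesel}. Beiglb\"ock, Jourdain,
Margheriti and Pammer \cite{bjmp} showed that every martingale coupling
can be approximated in $\AW$ when the marginals are perturbed; see
\cite{dgn} for supermartingales. Guo and Ob{\l}\'oj \cite{go} gave a
rate for the optimal value when the cost is smooth. The new content of
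Theorems~\ref{th:selection}--\ref{th:lower} is thus the modulus and its
optimality. We know of no earlier work which attains this modulus, or
which decides whether a Lipschitz selection exists.

For $d\ge2$, Br\"uckerhoff and Juillet \cite{brj} showed that stability
fails; see \cite{bhp} for irreducible counterexamples. Stability is
restored under nondegeneracy assumptions by Ercan \cite{ercan} and by
Mattesini and Wiesel \cite{mw}. The latter obtain the H\"older exponent
$(1-1/p)/2$ for the optimal value under a moment bound of order $p$.
Theorem~\ref{th:higher} assumes no nondegeneracy and is a complement to
the results on the line. Its first part sharpens the selection argument
of \cite{lv}, and its second part builds on the mechanism of \cite{brj}.

Our proofs borrow three constructions. For pairs in the convex order,
the selection in Theorem~\ref{th:selection} is the \emph{sunset
coupling} of Beiglb\"ock and Juillet \cite{bej}. We describe it through
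convex minorants of potentials, as Beiglb\"ock, Hobson and Norgilas
\cite{bhn} do for shadow measures, and we prove all the properties that
we use. The couplings in Theorem~\ref{th:curve} are built from the
family introduced in \cite{jm}. The example in Theorem~\ref{th:lower}
uses the bit-reversal (van der Corput) ordering. It was suggested by the
Bruhat intervals of Ellenberg, Libedinsky, Plaza, Simental and
Williamson \cite{elpsw}, which are hypercubes of dimension
$\frac n2\log_2n$ in the symmetric group on $n=2^m$ letters.

\subsection{Outline of the rest of the paper}

Section~\ref{sec:basic} collects basic facts and reduces the increasing
convex order on the line to the convex order. Section~\ref{sec:proofs}
proves the four theorems in the order stated. Section~\ref{sec:ext}
treats sequences of marginals and records a question which we leave
open.

\section{Convex orders and couplings}
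\label{sec:basic}

\subsection{Definitions and basic properties}

For a signed measure $\sigma$ on $\R$ let
$F_\sigma(z)=\sigma((-\infty,z])$. If $\sigma$ has total mass zero, let
$\|\sigma\|=\int|F_\sigma(z)|\,\ud z$. The quantile function of
$\mu\in\mP_1(\R)$ is denoted by $q_\mu$. It maps $(0,1)$ into
$\supp\mu$, and
\[
 W(\mu,\mu')=\|\mu-\mu'\|=\|q_\mu-q_{\mu'}\|_1 .
\]
We use the following standard criteria \cite[Sections 3.A and 4.A]{ss}.
The order $\mu\leicx\nu$ may be tested on the functions
$x\mapsto(x-z)_+$, $z\in\R$. The order $\mu\lecx\nu$ holds if and only
if $\mu\leicx\nu$ and the means agree. It is also equivalent to
\begin{equation}
\label{eq:quantile}
 \int_0^u(q_\mu-q_\nu)\ge0\quad\text{for all }u\in[0,1],
 \text{ with equality at }u=1.
\end{equation}

\begin{lemma}
\label{lem:compact}
If $(\mu_n,\nu_n)\to(\mu,\nu)$ in $\mO_d$ and
$\pi_n\in\Gamma^*(\mu_n,\nu_n)$, then a subsequence of $(\pi_n)$
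converges in $W$ to an element of $\Gamma^*(\mu,\nu)$.
\end{lemma}

\begin{proof}
The marginals are uniformly integrable, and hence so is $(\pi_n)$. It is
therefore relatively compact for $W$. The marginal conditions pass to
$W$-limits. So do the inequalities $\int f(x)(y-x)\,\ud\pi_n\ge0$ for
bounded continuous $f\ge0$, which characterise submartingale laws.
\end{proof}

\subsection{Reduction to the convex order}

Let $(\mu,\nu)\in\mO_1$. Choose $c\in[-\infty,\infty)$ with
$\int(q_\mu\vee c)=\int q_\nu$, and let $\mu^*$ be the law with quantile
function $q_\mu\vee c$. Such a $c$ exists by continuity, and $\mu^*$
does not depend on the choice. We need the stability of this classical
truncation.

\begin{lemma}
\label{lem:star}
We have $\mu^*\lecx\nu$, and the map $(\mu,\nu)\mapsto(\mu^*,\nu)$ is
$2$-Lipschitz on $\mO_1$.
\end{lemma}

\begin{proof}
The integral $\int(q_\mu\vee c-z)_+$ equals $\int(q_\mu-z)_+$ if
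$z\ge c$, and equals $\int(q_\nu-z)$ if $z<c$. In both cases it is at
most $\int(q_\nu-z)_+$. The means agree, so $\mu^*\lecx\nu$.

Let $c'$ correspond to $(\mu',\nu')$. Then
$\|q_\mu\vee c-q_{\mu'}\vee c\|_1\le W(\mu,\mu')$. The function
$q_{\mu'}\vee c-q_{\mu'}\vee c'$ has constant sign, so its norm equals
\[
 \Big|\int(q_{\mu'}\vee c)-\int q_{\nu'}\Big|
 \le W(\mu,\mu')+\Big|\int q_\nu-\int q_{\nu'}\Big| .
\]
Hence $W(\mu^*,(\mu')^*)\le2W(\mu,\mu')+W(\nu,\nu')$.
\end{proof}

\section{Proofs of the main results}
\label{sec:proofs}

For finitely supported marginals, the sunset kernel has an expansion in
nested tent functions with explicit coefficients. A perturbation at one
point affects only the tents which cover that point, and their total
contribution is bounded by the logarithm of a ratio of lengths. This is
the idea behind Theorem~\ref{th:selection}, which is proved in
Sections~\ref{sec:sunset}--\ref{sec:proof-selection}. The later
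subsections are independent of these three.

\subsection{The sunset kernel}
\label{sec:sunset}

Let $B\subset\R$ be closed and let $x$ lie in its convex hull. Let
$a\le x\le b$ be the nearest points of $B$ on the two sides of $x$, and
put $I_B(x)=(a,b)$; this interval is empty if $x\in B$. Let $D_B(x)$ be
the probability measure on $\{a,b\}$ with mean $x$. It increases
stochastically with $x$. For $x\notin B$,
\begin{equation}
\label{eq:spread}
 \|D_B(x)-\delta_x\|=\frac{2(x-a)(b-x)}{b-a}.
\end{equation}

For $a<c<b$, the \emph{tent} $\phi$ with feet $a,b$ and peak $c$ is the
function which vanishes outside $(a,b)$, equals $1$ at $c$, and is
affine on $[a,c]$ and on $[c,b]$. With it we associate
\[
 \Delta=D_{\{a,b\}}(c)-\delta_c,\qquad
 \kappa=\frac{(c-a)(b-c)}{b-a}.
\]
Then $\|\Delta\|=2\kappa$ and $\int|z-y|\,\Delta(\ud z)=2\kappa\phi(y)$.

Now fix $\mu\lecx\nu$ and let $G_\mu(z)=\int|z-y|\,\mu(\ud y)$. The
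difference $G_\nu-G_\mu$ is nonnegative and tends to zero at
$\pm\infty$. For $t\in[0,1]$ let $g_t=G_\nu-tG_\mu$, and let
$\check g_t$ be the greatest convex minorant of $g_t$. Then
\begin{equation}
\label{eq:sandwich}
 (1-t)G_\mu\le\check g_t\le g_t=(1-t)G_\mu+(G_\nu-G_\mu),
\end{equation}
and for every tent
\begin{equation}
\label{eq:tent}
 \Delta(g_t)=2\kappa\,\big(\nu(\phi)-t\mu(\phi)\big).
\end{equation}
Define the closed sets
\[
 B_t=\{g_t=\check g_t\},\qquad
 N_t=\{z:\check g_t\text{ is not affine on any neighbourhood of }z\}.
\]

\begin{lemma}
\label{lem:sets}
\leavevmode
\begin{enumerate}[(i)]
\item A point $z$ lies in $B_t$ if and only if $\nu(\phi)\ge t\mu(\phi)$
for every tent $\phi$ with peak $z$. In particular, $B_t$ decreases with
$t$.
\item $N_t\subset B_t$.
\item If $t<1$, then $\supp\mu$ lies in the convex hull of $N_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
A function equals its convex minorant at $z$ exactly when its value at
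$z$ lies on or below all its chords over $z$. Together with
\eqref{eq:tent}, this gives (i). If $\check g_t(z)<g_t(z)$, then
replacing $\check g_t$ by its chord on a short interval around $z$ gives
another convex minorant. By maximality $\check g_t$ is affine there,
which gives (ii).

For (iii), suppose that $x\in\supp\mu$ and $N_t\cap[x,\infty)$ is empty.
Then $\check g_t$ is affine on $(c,\infty)$ for some $c<x$. On this
half-line $(1-t)G_\mu-\check g_t$ is convex. By \eqref{eq:sandwich} it
is also nonpositive and tends to zero at infinity, so it vanishes. Thus
$G_\mu$ is affine on $(c,\infty)$ and $\mu((c,\infty))=0$, a
contradiction. The other side is symmetric.
\end{proof}

We can therefore define the \emph{sunset kernel}
\[
 K_x=\int_0^1D_{B_t}(x)\,\ud t,\qquad x\in\supp\mu .
\]
Fix independent uniform random variables $U$ and $V$ on $(0,1)$, and put
\[
 X_\mu=q_\mu(U),\qquad Y_{\mu,\nu}=q_{K_{X_\mu}}(V).
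\]
The next lemma will let us work with finitely supported measures.

\begin{lemma}
\label{lem:continuity}
If $\mu_n\lecx\nu_n$ and $(\mu_n,\nu_n)\to(\mu,\nu)$, then
$Y_{\mu_n,\nu_n}\to Y_{\mu,\nu}$ almost surely.
\end{lemma}

\begin{proof}
Mark the objects belonging to $(\mu_n,\nu_n)$ by a superscript $n$. We
have $g^n_t\to g_t$ uniformly, and hence $\check g^n_t\to\check g_t$
uniformly. This has two consequences.
\begin{enumerate}[(a)]
\item A compact set which misses $B_t$ misses $B^n_t$ for large $n$.
\item An open interval which meets $N_t$ meets $N^n_t\subset B^n_t$ for
large $n$, because a limit of affine functions is affine.
\end{enumerate}
Let $x_n\in\supp\mu_n$ converge to $x\in\supp\mu$. The nearest points of
$B_t$ on the two sides of $x$ are monotone functions of $t$. Fix
$t\in(0,1)$ at which both are continuous; this excludes only countably
many $t$. We claim that $D_{B^n_t}(x_n)\to D_{B_t}(x)$ weakly.

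If $x\in N_t$, then $\dist(x_n,B^n_t)\to0$ by (b), and the claim follows
from \eqref{eq:spread}. Otherwise let $(a,b)=I_{N_t}(x)$. The function
$\check g_t$ is affine on $[a,b]$ and equals $g_t$ at $a$ and $b$. Hence
every tent with feet $a,b$ has $\Delta(g_t)\le0$, that is,
$\nu(\phi)\le t\mu(\phi)$. It also has $\mu(\phi)>0$, because
$x\in\supp\mu$. By Lemma~\ref{lem:sets}(i), $B_{t'}$ misses $(a,b)$ for
every $t'>t$. Our choice of $t$ now gives $I_{B_t}(x)=(a,b)$. By (a) and
(b), the endpoints of $I_{B^n_t}(x_n)$ converge to $a$ and $b$, which
proves the claim.

Integration over $t$ gives $K^n_{x_n}\to K_x$ weakly. Weak convergence
implies almost everywhere convergence of quantile functions. We apply
this first to $\mu_n\to\mu$, and then to $K^n_{x_n}\to K_x$ with
$x_n=X_{\mu_n}$ and $x=X_\mu$.
\end{proof}

\subsection{Finitely supported marginals}

Let $Z\subset\R$ be finite. Call $(\mu,\nu)$ a \emph{$Z$-pair} if
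$\mu\lecx\nu$ and $\supp\nu\subset\supp\mu=Z$. Call the points of $Z$
other than $\min Z$ and $\max Z$ \emph{inner}. For an inner point $c$
put
\[
 T(c)=\min\Big\{\frac{\nu(\phi)}{\mu(\phi)}:
 \phi\text{ is a tent with peak $c$ and feet in $Z$}\Big\}.
\]
The tent with feet $\min Z$ and $\max Z$ agrees on $Z$ with a concave
function, so $T(c)\in[0,1]$.

An enumeration $c_1,c_2,\dots$ of the inner points is \emph{admissible}
if the numbers $t_i=T(c_i)$ are nondecreasing. Given an enumeration, let
$Z_0=Z$ and $Z_i=Z\setminus\{c_1,\dots,c_i\}$, and let
$I_i=(a_i,b_i)=I_{Z_i}(c_i)$. Let $\phi_i,\Delta_i,\kappa_i$ belong to
the triple $a_i<c_i<b_i$. We call $(a_i,c_i)$ and $(c_i,b_i)$ the two
\emph{parts} of $I_i$. These objects depend only on the enumeration.

\begin{lemma}
\label{lem:finite}
For a $Z$-pair with an admissible enumeration, and for $x\in Z$,
\begin{equation}
\label{eq:expansion}
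 t_i=\frac{\nu(\phi_i)}{\mu(\phi_i)},\qquad
 K_x=\delta_x+\sum_i(1-t_i)\,\phi_i(x)\,\Delta_i .
\end{equation}
Moreover, $Y_{\mu,\nu}\sim\nu$ and $\E(Y_{\mu,\nu}\mid U)=X_\mu$.
\end{lemma}

\begin{proof}
Outside $(\min Z,\max Z)$ we have $G_\mu=G_\nu$, so all such points lie
in $B_t$ by \eqref{eq:sandwich}. If $z\in B_t\setminus Z$, then
$g_t-\check g_t$ is concave and nonnegative near $z$ and vanishes at
$z$, so it vanishes near $z$. Thus $N_t$ and the boundary of $B_t$ are
contained in $Z$. If an inner point $c$ is not in $B_t$, then the tent
on $I_{B_t}(c)$ with peak $c$ has its feet in $Z$ and has
$\Delta(g_t)<0$. With Lemma~\ref{lem:sets}(i), this shows that
$c\in B_t$ if and only if $t\le T(c)$. Consequently, for $x\in Z$,
\begin{equation}
\label{eq:steps}
 I_{B_t}(x)=I_{Z_i}(x),\qquad\text{where }i=\#\{j:t_j<t\}.
\end{equation}

Fix $i$ and put $t=t_i$. Every $c\in Z\cap I_i$ has $T(c)\le t$, so some
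tent with peak $c$ has $\Delta(g_t)\le0$. If $c$ were in
$N_t\subset B_t$, we would get
$\Delta(\check g_t)\le\Delta(g_t)\le0$. The convex function
$\check g_t$ would then be affine between the feet of that tent, which
contradicts $c\in N_t$. Hence $N_t$ misses $I_i$, and $\check g_t$ is
affine on $[a_i,b_i]$. The points $a_i,c_i,b_i$ all lie in $B_t$, so
$\Delta_i(g_t)=0$. By \eqref{eq:tent}, this is the first formula in
\eqref{eq:expansion}.

The measure $D_{Z_{i-1}}(x)$ gives mass $\phi_i(x)$ to $c_i$. Spreading
this mass to $a_i$ and $b_i$ without changing its mean produces
$D_{Z_i}(x)$. Therefore
\begin{equation}
\label{eq:increment}
 D_{Z_i}(x)-D_{Z_{i-1}}(x)=\phi_i(x)\Delta_i .
\end{equation}
With \eqref{eq:steps}, this gives the second formula in
\eqref{eq:expansion}. Summing \eqref{eq:increment} gives
$\sum_i\phi_i(x)\Delta_i=D_{\{\min Z,\max Z\}}(x)-\delta_x$, where the
first term on the right is affine in $x$. We integrate this against
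$\mu-\nu$ and use \eqref{eq:expansion} to get
\[
 \int K_x\,\mu(\ud x)=\mu+\sum_i(\mu-\nu)(\phi_i)\,\Delta_i=\nu .
\]
Finally, $K_x$ has mean $x$.
\end{proof}

We now prove the main estimate.

\begin{proposition}
\label{prop:key}
Let $(\mu,\nu)$ and $(\mu',\nu')$ be $Z$-pairs at distance $\eta$, and
let $0<\ell\le L$. Then
\begin{equation}
\label{eq:key}
 \E|Y_{\mu,\nu}-Y_{\mu',\nu'}|
 \le\eta\Big(42+12\log\frac L\ell\Big)+\ell+4\tau_L(\nu)+4\tau_L(\nu').
\end{equation}
\end{proposition}

\begin{proof}
We write $X=X_\mu$ and $Y=Y_{\mu,\nu}$, and use primes for the second
pair.

\emph{Step 1: discarding short and distant intervals.}
For a nonempty bounded open interval $I$, let $\rho(I)=\sup_{z\in I}|z|$
and $\chi(I)=\min\{\chi_1(I),\chi_2(I)\}$, where
\[
 \chi_1(I)=\Big(1-\frac\ell{|I|}\Big)_+,\qquad
 \chi_2(I)=\min\Big\{1,\Big(2-\frac{\rho(I)}L\Big)_+\Big\}.
\]
Put $\chi(\emptyset)=0$. Note that $\chi(I)=0$ unless $|I|>\ell$ and
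$I\subset\Lambda:=(-2L,2L)$. We claim that
\begin{equation}
\label{eq:chi}
 |\chi(I)-\chi(J)|\le5\Big(1-\frac{|J|}{|I|}\Big)
 \qquad\text{for }\emptyset\ne J\subset I.
\end{equation}
Indeed, let $s=|I|-|J|$. The values of $\chi_1$ differ by at most
$s/|I|$. The values of $\chi_2$ both vanish unless $|J|\le4L$, and in
that case they differ by at most
$\min\{1,s/L\}\le5s/(s+4L)\le5s/|I|$.

For $x\in Z$ define
\[
 \tilde D_B(x)=\delta_x+\chi(I_B(x))\big(D_B(x)-\delta_x\big),\qquad
 \tilde K_x=\int_0^1\tilde D_{B_t}(x)\,\ud t,
\]
and let $\tilde Y=q_{\tilde K_X}(V)$. The measure $\tilde D_B(x)$ has
mean $x$, and it increases stochastically with $x$. To see the latter,
note that two points in the same component of $\R\setminus B$ have the
same weight $\chi$, while for any other two points a point of $B$
separates the two supports. It follows that
\begin{equation}
\label{eq:lipkernel}
 \|\tilde K_x-\tilde K_{x'}\|=|x-x'| .
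\end{equation}

Let $I=I_B(x)$ be nonempty. We have
$1-\chi(I)\le\ell/|I|+\ind(\rho(I)>L)$. By \eqref{eq:spread}, the norm
$\|D_B(x)-\delta_x\|$ is at most $|I|/2$, and it equals
$2|y-x|\,D_B(x)(\{y\})$ for either endpoint $y$ of $I$. Hence
\[
 \E|Y-\tilde Y|=\E\|K_X-\tilde K_X\|
 \le\frac\ell2+2\,\E\big[|Y-X|\,\ind(|Y|\ge L)\big].
\]
By the convex order,
\[
 \E\big[|X|\,\ind(|Y|\ge L)\big]
 \le L\,\P(|Y|\ge L)+\E(|X|-L)_+\le\tau_L(\nu).
\]
Thus $\E|Y-\tilde Y|\le\ell/2+4\tau_L(\nu)$, and similarly for the
second pair. It remains to show that
\begin{equation}
\label{eq:lip}
 \E|\tilde Y-\tilde Y'|\le\eta\Big(42+12\log\frac L\ell\Big).
\end{equation}

\emph{Step 2: expansion of $\tilde K$.}
Fix an admissible enumeration for $(\mu,\nu)$, and let
$M_i(x)=\tilde D_{Z_i}(x)-\tilde D_{Z_{i-1}}(x)$. By \eqref{eq:steps},
\[
 \tilde K_x=\delta_x+\sum_i(1-t_i)M_i(x).
\]
The measure $M_i(x)$ vanishes for $x\notin I_i$. If $x$ lies in a part
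$J$ of $I_i$, then \eqref{eq:increment} gives
\[
 M_i(x)=\chi(I_i)\phi_i(x)\Delta_i
 +\big(\chi(I_i)-\chi(J)\big)\big(D_{Z_{i-1}}(x)-\delta_x\big).
\]
For $x=c_i$ only the first term is present. We have
$\|D_{Z_{i-1}}(x)-\delta_x\|\le2|J|\phi_i(x)$ by \eqref{eq:spread}, and
$|J|(1-|J|/|I_i|)=\kappa_i$. So \eqref{eq:chi} yields
\begin{equation}
\label{eq:Mi}
 \|M_i(x)\|\le12\,\kappa_i\,\phi_i(x).
\end{equation}
Call $i$ \emph{active} if $|I_i|>\ell$ and at least one part of $I_i$ is
contained in $\Lambda$. For all other $i$ we have $M_i=0$.

\emph{Step 3: counting scales.}
We claim that for every $z\notin Z$,
\begin{equation}
\label{eq:scales}
 \sum_{i\text{ active}}\kappa_i\Big|\frac{\ud\phi_i}{\ud z}(z)\Big|
 \le2+\log\frac{4L}\ell .
\end{equation}
Only indices with $z\in I_i$ contribute. For such an index, let $J_i$ be
the part of $I_i$ which contains $z$, and let $\bar J_i$ be the other
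part. The summand is $\kappa_i/|J_i|=|\bar J_i|/|I_i|$. These intervals
are nested: $I_i\subset J_j$ whenever $i<j$. If $i$ is active and
$\bar J_i\subset\Lambda$, then
\[
 \frac{|\bar J_i|}{|I_i|}
 \le\int_{|J_i\cap\Lambda|}^{|I_i\cap\Lambda|}\frac{\ud r}{r\vee\ell}.
\]
The ranges of integration do not overlap and lie in $[0,4L]$, so these
terms sum to at most $1+\log(4L/\ell)$. Any other active index has
$J_i\subset\Lambda$ and $I_i\not\subset\Lambda$. By nesting there is at
most one such index, and its term is at most $1$. This proves
\eqref{eq:scales}.

\emph{Step 4: pairs with a common admissible enumeration.}
Suppose that the enumeration is also admissible for $(\mu',\nu')$. Then
both pairs have the same $\phi_i$ and $M_i$, and by
\eqref{eq:expansion},
\[
 \mu(\phi_i)(t_i-t_i')=(\nu-\nu')(\phi_i)-t_i'\,(\mu-\mu')(\phi_i).
\]
Let $w=|F_\mu-F_{\mu'}|+|F_\nu-F_{\nu'}|$, so that $\int w=\eta$.
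Integration by parts bounds the right side in absolute value by
$\int|\ud\phi_i/\ud z|\,w\,\ud z$. By \eqref{eq:Mi} and
\eqref{eq:scales},
\[
 \E\|\tilde K_X-\tilde K'_X\|
 \le12\sum_{i\text{ active}}\kappa_i\,\mu(\phi_i)\,|t_i-t_i'|
 \le12\,\eta\Big(2+\log\frac{4L}\ell\Big).
\]
Also $\E\|\tilde K'_X-\tilde K'_{X'}\|=\E|X-X'|\le\eta$ by
\eqref{eq:lipkernel}. Since $25+12\log4<42$, we obtain \eqref{eq:lip}.

\emph{Step 5: arbitrary $Z$-pairs.}
The mixtures $(1-s)(\mu,\nu)+s(\mu',\nu')$, $s\in[0,1]$, are $Z$-pairs,
and those with parameters $s$ and $s'$ are at distance $|s-s'|\eta$.
Along this segment, the finitely many ratios in the definition of $T$
are rational functions of $s$ with no poles in $[0,1]$. Any two of them
either coincide or meet only finitely often. Hence $[0,1]$ splits into
finitely many closed intervals, on each of which a single enumeration is
admissible. We apply Step 4 to the endpoints of each interval and add
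the bounds, which gives \eqref{eq:lip}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:selection}}
\label{sec:proof-selection}

Every pair $\mu\lecx\nu$ is a limit of finitely supported pairs in the
convex order. To see this, take a martingale coupling $(\xi,\zeta)$ and
finite sigma-algebras $\mathcal F_n\subset\mathcal G_n$ which increase
to generate $\sigma(\xi)$ and $\sigma(\xi,\zeta)$. The laws of
$\E(\zeta\mid\mathcal F_n)$ and $\E(\zeta\mid\mathcal G_n)$ are as
required.

Given two pairs in the convex order, approximate both in this way, and
let $Z^{(n)}$ be the union of the four supports at stage $n$. Mix each
of the four measures with the uniform law on $Z^{(n)}$, using one
sufficiently small weight. This gives $Z^{(n)}$-pairs
$(\mu_n,\nu_n)\to(\mu,\nu)$ and $(\mu_n',\nu_n')\to(\mu',\nu')$.

By Lemma~\ref{lem:continuity}, $Y_{\mu_n,\nu_n}\to Y_{\mu,\nu}$ almost
surely. The convergence also holds in $L^1$, because the laws $\nu_n$
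are uniformly integrable. Lemma~\ref{lem:finite} then shows that
$Y_{\mu,\nu}\sim\nu$ and $\E(Y_{\mu,\nu}\mid U)=X_\mu$. The functional
\[
 \tau_L(\nu)=L\,\nu(\{|y|\ge L\})+\int(|y|-L)_+\,\nu(\ud y)
\]
is upper semicontinuous for $W$. Therefore \eqref{eq:key} holds for all
pairs in the convex order.

For $(\mu,\nu)\in\mO_1$, define $\sR(\mu,\nu)$ as the law of
$(X_\mu,Y_{\mu^*,\nu})$. This is a submartingale coupling, because
$\E(Y_{\mu^*,\nu}\mid U)=X_\mu\vee c$. The conditional law of
$Y_{\mu^*,\nu}$ given $U$ is $K_{X_\mu\vee c}$, where $K$ is the sunset
kernel of $(\mu^*,\nu)$. It is a function of $X_\mu$, so it is also the
conditional law given $X_\mu$. Taking $\gamma$ to be the law of
$(X_\mu,X_{\mu'})$ in the definition of $\AW$, we get
\begin{equation}
\label{eq:aw}
 \AW\big(\sR(\mu,\nu),\sR(\mu',\nu')\big)
 \le\E|X_\mu-X_{\mu'}|+\E|Y_{\mu^*,\nu}-Y_{(\mu')^*,\nu'}| .
\end{equation}
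The first term is at most $\eta$. By Lemma~\ref{lem:star}, the pairs in
the second term are at distance at most $2\eta$. Now \eqref{eq:key} with
$\ell=\min\{\eta,L\}$ gives \eqref{eq:main}.

Continuity at $(\mu,\nu)$ follows by letting $\eta\to0$ and then
$L\to\infty$. Under the moment bound take $L=M(M/\eta)^{1/(p-1)}$. Then
$\tau_L(\nu)$ and $\tau_L(\nu')$ are at most $M^pL^{1-p}=\eta$, which
gives \eqref{eq:moment}.\qed

\subsection{Matchings}

Let $\mH$ be the set of absolutely continuous $H:[0,1]\to[0,\infty)$
with $H(0)=H(1)=0$. The derivative of such a function is denoted by the
corresponding lower-case letter. A \emph{matching} for $H$ is a measure
$m$ on $\{(u,v):0<u<v<1\}$ whose marginals have the densities $h_+$ and
$h_-$. Its mass is $\|h\|_1/2$. The matchings for $H$ form a convex set.
This set is nonempty: the increasing coupling of $h_+$ and $h_-$ is
carried by $\{u\le v\}$ because $H\ge0$, and it does not charge the
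diagonal because $h_+h_-=0$. We write $|m|$ for the total variation
norm.

By Lemma~\ref{lem:star} and \eqref{eq:quantile}, each
$(\mu,\nu)\in\mO_1$ defines an element
$H_{\mu,\nu}(u)=\int_0^u(q_{\mu^*}-q_\nu)$ of $\mH$. The construction in
the next lemma is that of Jourdain and Margheriti \cite{jm}, applied to
$(\mu^*,\nu)$.

\begin{lemma}
\label{lem:jm}
To each $(\mu,\nu)\in\mO_1$ and each matching $m$ for $H_{\mu,\nu}$ one
can assign $\pi\in\Gamma^*(\mu,\nu)$ in such a way that, for pairs at
distance $\eta$ with matchings $m$ and $\tilde m$,
\[
 W(\pi,\tilde\pi)\le5\eta+2|m-\tilde m| .
\]
\end{lemma}

\begin{proof}
Write $x_u$, $x^*_u$ and $y_u$ for the quantile functions of $\mu$,
$\mu^*$ and $\nu$. Let $h=x^*-y$ and $b(u,v)=y_v-y_u$. For $m$-almost
every $(u,v)$ we have $y_u<x^*_u\le x^*_v<y_v$, so
$b(u,v)\ge h_+(u)+h_-(v)>0$. Hence the marginal densities of
$\lambda=m/b$ are at most $\ind(h>0)$ and $\ind(h<0)$.

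The sum of $\lambda$ and its transpose thus has two equal marginals with
density at most $1$. By adding mass on the diagonal we obtain the law of
a pair $(U,U')$ of uniform variables. It satisfies
$\E(y_{U'}-y_U\mid U)=h_+(U)-h_-(U)$, that is,
$\E(y_{U'}\mid U)=x^*_U\ge x_U$. Let $\pi$ be the law of $(x_U,y_{U'})$.

For a $1$-Lipschitz function $f$ on $\R^2$ and for $u<v$, put
\[
 \Phi(u,v)=f(x_u,y_v)-f(x_u,y_u)+f(x_v,y_u)-f(x_v,y_v).
\]
Then $\Phi=b\Psi$ with $|\Psi|\le2$, where we set $\Psi=0$ if $b=0$, and
\[
 \pi(f)=\int_0^1f(x_u,y_u)\,\ud u+\int\Psi\,\ud m .
\]
Let $w_u=|x_u-\tilde x_u|+|y_u-\tilde y_u|$, so that $\int w=\eta$. We
have
\[
 b\,|\Psi-\tilde\Psi|\le|\Phi-\tilde\Phi|+2|b-\tilde b|\le4(w_u+w_v).
\]
Integration against $\lambda$ gives
$\int|\Psi-\tilde\Psi|\,\ud m\le4\eta$. Therefore
$|\pi(f)-\tilde\pi(f)|\le\eta+4\eta+2|m-\tilde m|$, and
Kantorovich--Rubinstein duality completes the proof.
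\end{proof}

A matching can be updated at a Lipschitz cost when $H$ increases.

\begin{lemma}
\label{lem:merge}
Let $H\le\tilde H$ belong to $\mH$, and let $m$ be a matching for $H$.
There is a matching $\tilde m$ for $\tilde H$ with
$|\tilde m-m|\le4\|\tilde h-h\|_1$.
\end{lemma}

\begin{proof}
Put $\varepsilon=\|\tilde h-h\|_1$. Let $m_0$ be the sum of $m$ and a
matching for $\tilde H-H$, so that $|m_0-m|=\varepsilon/2$. The marginal
densities $\alpha,\beta$ of $m_0$ satisfy $\alpha-\beta=\tilde h$. With
$\gamma=\min\{\alpha,\beta\}$ we therefore have
\[
 \alpha=\tilde h_++\gamma,\qquad\beta=\tilde h_-+\gamma,\qquad
 \int\gamma=\tfrac12\big(\|h\|_1+\varepsilon-\|\tilde h\|_1\big)
 \le\varepsilon .
\]

We remove the common part $\gamma$ by concatenating jumps. Disintegrate
$m_0=\alpha(u)\,\ud u\,k(u,\ud v)$. Start a Markov chain from the
measure $\tilde h_+(u)\,\ud u$ and let it jump according to $k$. On
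arriving at $v$, it stops with probability $\tilde h_-(v)/\beta(v)$ and
otherwise jumps again. The densities $\alpha_i$ of the starting point of
the $i$-th jump satisfy $\alpha_1=\tilde h_+$ and
$\alpha_{i+1}=(\gamma/\beta)(\alpha_ik)$. Since $\alpha k=\beta$,
induction gives $\alpha_1+\dots+\alpha_i\le\alpha$ for all $i$.

It follows that almost every path stops, after finitely many jumps to
the right. The stopping point has density
$(\tilde h_-/\beta)\sum_i\alpha_ik\le\tilde h_-$. Equality holds because
$\int\tilde h_+=\int\tilde h_-$. So the joint distribution $\tilde m$ of
the starting and stopping points is a matching for $\tilde H$.

The paths with exactly one jump contribute
\[
 m_1(\ud u,\ud v)=\frac{\tilde h_+(u)}{\alpha(u)}\,
 \frac{\tilde h_-(v)}{\beta(v)}\,m_0(\ud u,\ud v).
\]
This measure lies below both $m_0$ and $\tilde m$, and
$|m_0-m_1|\le2\int\gamma$. As $|\tilde m|=|m_0|-\int\gamma$, we also get
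$|\tilde m-m_1|\le\int\gamma$. Altogether
$|\tilde m-m|\le3\varepsilon+\varepsilon/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:curve}}

Fix $n\ge1$. For $0\le k<2^n$, let $H_k=H_{P_\theta,Q_\theta}$ with
$\theta=k2^{-n}$. By Lemma~\ref{lem:star},
$\|h_{k+1}-h_k\|_1\le2^{1-n}$. For a set $J$ of consecutive indices, put
$H_J=\min_{k\in J}H_k\in\mH$. For almost every $u$, the derivative
$h_J(u)$ is one of the numbers $h_k(u)$, $k\in J$. Thus for
$J'\subset J$,
\begin{equation}
\label{eq:blocks}
 H_J\le H_{J'},\qquad
 \|h_{J'}-h_J\|_1\le\sum_{k,\,k+1\in J}\|h_{k+1}-h_k\|_1
 \le2^{1-n}\,\#J .
\end{equation}

We use the standard device of averaging over shifted dyadic partitions.
Fix a shift $\sigma\in\{0,\dots,2^n-1\}$. For $0\le j\le n+1$, the
\emph{blocks of level $j$} are the nonempty level sets of
$k\mapsto\lfloor(k+\sigma)2^{-j}\rfloor$. There is one block of level
$n+1$, and the blocks of level $0$ are singletons. We choose a matching
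$m_J$ for $H_J$ for each block, starting from the top level and
descending. By Lemma~\ref{lem:merge} and \eqref{eq:blocks}, we can
arrange that
\[
 |m_{J'}-m_J|\le16\cdot2^{j-n}
\]
whenever a block $J'$ of level $j$ lies in a block $J$ of level $j+1$.
At level $0$ this gives a matching $m_k^\sigma$ for each $H_k$. Let
$m_k$ be its average over $\sigma$, which is again a matching for $H_k$.

Let $k\ne l$ and $r=|k-l|2^{-n}$. For $j\le n$, the proportion of shifts
for which $k$ and $l$ lie in different blocks of level $j$ is at most
$\min\{1,|k-l|2^{-j}\}$. Hence
\[
 |m_k-m_l|\le32\sum_{j=0}^n\min\{2^{j-n},r\}
 \le32\,r\Big(3+\log_2\frac1r\Big).
\]
By Lemma~\ref{lem:jm}, the associated couplings are within
$r(197+64\log_2(1/r))\le200\,r\log(e/r)$ of each other.

We have now found couplings with the required bound on each grid
$2^{-n}\mathbb Z\cap[0,1)$. By Lemma~\ref{lem:compact} and a diagonal
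argument, they converge along a subsequence at every dyadic
$\theta\in[0,1)$. The limit obeys the same bound, so it extends
continuously to $[0,1]$, because $\mP_1(\R^2)$ is complete. By
Lemma~\ref{lem:compact}, the extension lies in
$\Gamma^*(P_\theta,Q_\theta)$ for every $\theta$.\qed

\subsection{Proof of Theorem~\ref{th:lower}}

Let $\nu$ be the uniform measure on the middle-thirds Cantor set, and
let $r_n=6^{-n}/2$. We first construct loops of marginals along which
every choice of couplings travels a long way.

\begin{lemma}
\label{lem:loop}
For every $n\ge1$ there are measures $\mu_k\lecx\nu$, $0\le k\le2^n$,
with $\mu_0=\mu_{2^n}=\nu$ and $W(\mu_k,\mu_{k+1})\le r_n$, such that
any martingale couplings $\pi_k$ of $\mu_k$ and $\nu$ satisfy
\[
 \sum_{k<2^n}W(\pi_k,\pi_{k+1})\ge\frac n{28}\,2^nr_n .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the marginals.}
For a binary word $v$ of length $|v|=j$, let $C_v$ be the corresponding
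interval of length $3^{-j}$ in the Cantor construction, so that $C_{v0}$
and $C_{v1}$ are its left and right thirds. Let $c_v$ be the midpoint of
$C_v$, and let $\iota(v)=\sum_{i\le j}v_i2^{i-1}$. For words $w$ of
length $n$ put
\[
 h_k(w)=\ind\big(\iota(w)<k\big)-k2^{-n}.
\]
Let $\varepsilon=3^{-n}/4$. Define $\mu_k$ by translating the
restriction of $\nu$ to each $C_w$, $|w|=n$, by $\varepsilon h_k(w)$.
Then $\mu_0=\mu_{2^n}=\nu$. Since
$\sum_w|h_{k+1}(w)-h_k(w)|\le2$, we have
$W(\mu_k,\mu_{k+1})\le2^{1-n}\varepsilon=r_n$.

For $|v|=j\le n$, let $h_k(v)$ be the sum of $h_k(w)$ over the words $w$
of length $n$ which begin with $v$. Thus
\[
 h_k(v)=\#\{0\le l<k:l\equiv\iota(v)\bmod2^j\}-k2^{-j}.
\]
As $\iota(v0)=\iota(v)<2^j$ and $\iota(v1)=\iota(v)+2^j$, we obtain:
\begin{enumerate}[(a)]
\item $h_k(v)=0$ if $2^j$ divides $k$;
\item $h_k(v0)\ge h_k(v1)$ if $j<n$;
\item $h_k(v0)=1/2$ if $j<n$ and $k$ is an odd multiple of $2^j$.
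\end{enumerate}
The translations keep the intervals $C_w$ in order. So
$q_{\mu_k}-q_\nu$ is the step function which equals $\varepsilon h_k(w)$
on the dyadic interval coded by $w$. It has integral zero by (a). By
(b), it is a nonnegative combination of Haar functions, each equal to
$1$ on the left half and $-1$ on the right half of a dyadic interval.
These functions have nonnegative primitives, so $\mu_k\lecx\nu$ by
\eqref{eq:quantile}.

\emph{Step 2: integrals which the marginals determine.}
For $|v|\le n$, let $A_v$ be the union of the closed
$\varepsilon$-neighbourhoods of the intervals $C_w\subset C_v$ with
$|w|=n$. Let $A$ be this set for the empty word. Each $\pi_k$ is carried
by $A\times A$. For $|v|<n$, the point $c_v$ is not in $A$, and we
define on $A\times A$
\[
 e_v(x,y)=|y-c_v|\,\ind\big((x-c_v)(y-c_v)<0\big),\qquad
 f_v=e_v\ind_{A_v\times A_v}.
\]
We have $2e_v(x,y)=|y-c_v|-|x-c_v|-\sgn(x-c_v)(y-x)$. The last term
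integrates to zero under a martingale coupling. Using
$\sum_wh_k(w)=0$, we find that
\begin{equation}
\label{eq:crossing}
 \pi_k(e_v)=\varepsilon2^{-n}
 \sum_{|w|=n,\ C_w\subset(-\infty,c_v)}h_k(w).
\end{equation}
The sum consists of $h_k(v0)$ and of terms $h_k(v')$ with $|v'|\le|v|$.

Let $|v|=j<n$ and let $k$ be a multiple of $2^j$. By (a) and
\eqref{eq:crossing}, $\pi_k(e_{v'})=0$ for every $v'$ with $|v'|<j$. So
under $\pi_k$, the points $x$ and $y$ almost surely lie in the same one
of the sets indexed by words of length $j$. Hence
$\pi_k(f_v)=\pi_k(e_v)=\varepsilon2^{-n}h_k(v0)$. By (a) and (c), this
alternates between $0$ and $\varepsilon2^{-n-1}$ as $k$ runs through the
multiples of $2^j$. There are $2^{n-j}$ such changes for each of the
$2^j$ words of length $j$. Therefore
\begin{equation}
\label{eq:variation}
 \sum_{k<2^n}\ \sum_{|v|<n}\big|\pi_{k+1}(f_v)-\pi_k(f_v)\big|
 \ge\frac{n\varepsilon}2 .
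\end{equation}

\emph{Step 3: the contributions of different scales add up.}
We claim that $f=\sum_{|v|<n}\pm f_v$ is $7$-Lipschitz on $A\times A$
for every choice of signs. The set $A\times A$ is partitioned into the
cells $A_{v0}\times A_{v1}$ and $A_{v1}\times A_{v0}$ with $|v|<n$, and
the cells $A_w\times A_w$ with $|w|=n$. On the last kind, $f=0$. On a
cell belonging to a word $v$ of length $j<n$, we have $f=\pm|y-c_v|$.
There $f$ is $1$-Lipschitz and
\[
 |f|\le\tfrac12\,3^{-j}+\varepsilon\le\tfrac7{12}\,3^{-j}.
\]
The distance from this cell to the rest of $A\times A$ is at least
$3^{-j-1}-2\varepsilon\ge3^{-j}/6$. So if $z$ and $z'$ lie in different
cells, then $|f(z)|$ and $|f(z')|$ are both at most $\frac72|z-z'|$.
This proves the claim.

Choosing the signs separately for each $k$, we see that the inner sum in
\eqref{eq:variation} is at most $7\,W(\pi_k,\pi_{k+1})$. Since
$2^nr_n=2\varepsilon$, the lemma follows.
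\end{proof}

Let $Q_\theta=\nu$. Let $P_\theta$ run through the loops of
Lemma~\ref{lem:loop} for $n=1,2,\dots$ in turn, repeating the $n$-th
loop $\lfloor3^n/n^2\rfloor\ge1$ times. Each step from $\mu_k$ to
$\mu_{k+1}$ takes time $r_n$ and is made by linear interpolation of the
measures. The total time is at most $\sum_n1/(2n^2)<1$, and afterwards
we put $P_\theta=\nu$. Then $P$ is $1$-Lipschitz and $P_\theta\lecx\nu$.
In particular, $P_\theta$ is carried by $[0,1]$.

Let $R$ be a pointwise martingale coupling. Each passage through the
$n$-th loop adds at least $n3^{-n}/56$ to the length of $R$, so this
length is infinite. Given $0<r<1/2$, choose $n\ge1$ with
$r_n\le r<6r_n$. During some step of the $n$-th loop, $R$ moves by at
least $nr_n/28\ge nr/168$. Finally,
$\log(1/r)\le n\log12\le5n/2$, which gives the stated bound.\qed

\subsection{Proof of Theorem~\ref{th:higher}}

For (i), we use the theorem of Kuratowski and Ryll-Nardzewski \cite{krn}
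in its original form (see also \cite[Theorem 5.2.1]{srivastava}). Let
$\mathcal L$ be an algebra of subsets of a set, and let
$\mathcal L_\sigma$ consist of the countable unions of its members. Let
$F$ map that set to the nonempty closed subsets of a Polish space.
Suppose that $\{s:F(s)\cap O\ne\emptyset\}\in\mathcal L_\sigma$ for
every open $O$. Then there is a map $f$ with $f(s)\in F(s)$ for all $s$
and $f^{-1}(O)\in\mathcal L_\sigma$ for every open $O$.

Take $F=\Gamma^*$, and let $\mathcal L$ consist of the subsets of
$\mO_d$ which are both $F_\sigma$ and $G_\delta$. By Strassen's theorem
and Lemma~\ref{lem:compact}, the values of $F$ are nonempty and compact.
The same lemma shows that the pairs for which $F$ meets a given closed
set form a closed subset of $\mO_d$. Open sets are countable unions of
closed sets, so the theorem applies and gives a selection $\sR$ of Borel
class one.

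If $P$ and $Q$ are continuous, then $R_\theta=\sR(P_\theta,Q_\theta)$ is
of Borel class one too. Each discontinuity of $R$ lies in
$R^{-1}(O)\setminus\operatorname{int}R^{-1}(O)$ for some $O$ in a fixed
countable base. These are $F_\sigma$ sets with empty interior, and hence
meagre.

For (ii), it suffices to treat $d=2$, since further coordinates can be
set to zero. Let $\xi$ be uniform on $\{-1,1\}$. Let $\zeta$ take the
values $-2,0,2$ with conditional probabilities
$(\frac12,\frac12,0)$ given $\xi=-1$, and
$(\frac16,\frac16,\frac23)$ given $\xi=1$. Then $\zeta$ is uniform on
$\{-2,0,2\}$, and
\[
 \E(\zeta\mid\xi)=\xi,\qquad\E(\xi\zeta^2)=\tfrac23 .
\]
For $n\ge1$ and $s\in[-1,1]$, let $\mu_{n,s}\lecx\nu_{n,s}$ be the laws
of
\[
 \big(\sigma\xi,\ 2^{-n}(1+s\xi/4)\big)\qquad\text{and}\qquad
 \big(\sigma\zeta,\ 2^{-n}(1+s\xi/4)\big),
\]
where $\sigma=\pm1$ is the sign of $s$. At $s=0$ both signs give the
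same laws, because $\xi$ and $\zeta$ are symmetric. Hence these laws are
$1$-Lipschitz in $s$. Their second coordinates lie in
$J_n=[\frac342^{-n},\frac542^{-n}]$, and these intervals are disjoint.

Cover $E$ by nonempty closed nowhere dense sets $E_n\subset[0,1]$,
$n\ge1$. Let $s_n(\theta)=\psi(\dist(\theta,E_n))$, where
$\psi(r)=r\sin(\log r)$ and $\psi(0)=0$. The function $s_n$ is
$2$-Lipschitz. It takes both signs in every neighbourhood of every point
of $E_n$, because the distance to $E_n$ takes all small positive values
there. Define the Lipschitz kernels
\[
 P_\theta=\sum_{n\ge1}2^{-n}\mu_{n,s_n(\theta)}
 \ \lecx\ Q_\theta=\sum_{n\ge1}2^{-n}\nu_{n,s_n(\theta)} .
\]

Let $(X,Y)$ be a martingale coupling of $P_\theta$ and $Q_\theta$. The
second coordinates $X_2$ and $Y_2$ are bounded and have the same law.
Thus $\E(Y_2-X_2)^2=\E Y_2^2-\E X_2^2=0$. Suppose that
$s_n(\theta)\ne0$. On the event $\{Y_2\in J_n\}$ we then have
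$X_1=4(2^nY_2-1)/|s_n(\theta)|$, so the law of $(X,Y)$ on this event is
determined by $Q_\theta$. Let $\varphi_n$ be a continuous function which
equals $1$ on $J_n$ and $0$ on the other intervals. It follows that
\[
 \E\big[\varphi_n(Y_2)X_1Y_1^2\big]=\tfrac23\,2^{-n}\sgn s_n(\theta).
\]
The left side is a continuous function of the coupling, as the supports
are uniformly bounded. The right side takes both values
$\pm\frac232^{-n}$ arbitrarily close to each point of $E_n$. So no
pointwise martingale coupling is continuous at such a point.\qed

\section{Extensions and implications}
\label{sec:ext}

Theorem~\ref{th:selection} extends to sequences of marginals, and the
errors of the successive steps merely add. On the line, this gives a
quantitative form of \cite[Proposition 5.1]{lv}.

\begin{proposition}
To every sequence $\mu_1\leicx\mu_2\leicx\cdots$ in $\mP_1(\R)$ one can
assign a Markov submartingale $(X_i)$ with $X_i\sim\mu_i$, all on one
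probability space, such that for any two sequences
\[
 \E|X_n-X_n'|\le W(\mu_1,\mu_1')+\sum_{i<n}\omega_i .
\]
Here $\omega_i$ is the right side of \eqref{eq:main} for the pairs
$(\mu_i,\mu_{i+1})$ and $(\mu_i',\mu_{i+1}')$, with any choice of $L$,
and $\omega_i=0$ if these pairs coincide.
\end{proposition}

\begin{proof}
Let $k^i_x=K_{x\vee c}$, $x\in\supp\mu_i$, be the transition kernel of
$\sR(\mu_i,\mu_{i+1})$. It is $1$-Lipschitz in $x$, because
$\|D_B(x)-D_B(x')\|=|x-x'|$. Take independent uniform variables $U_i$.
Let $X_1=q_{\mu_1}(U_1)$, and let $X_{i+1}$ be the $U_{i+1}$-quantile of
$k^i_{X_i}$. On an enlarged space, choose $\hat X_i$ so that
$(X_i,\hat X_i)$ has the law of $(q_{\mu_i}(U),q_{\mu_i'}(U))$. Writing
$k$ and $k'$ for the two kernels at step $i$, we get
\begin{align*}
 \E|X_{i+1}-X'_{i+1}|&=\E\|k_{X_i}-k'_{X_i'}\|\\
 &\le\E\|k_{X_i}-k'_{\hat X_i}\|+\E|\hat X_i-X_i|+\E|X_i-X_i'| .
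\end{align*}
The first two terms make up the right side of \eqref{eq:aw}, which is at
most $\omega_i$.
\end{proof}

We close with two remarks.
\begin{enumerate}[(i)]
\item The full set of martingale couplings is much less regular than the
selection $\sR$. Let $\mu$ be uniform on $[0,1]$. The only martingale
coupling of $\mu$ with itself is the diagonal one. If $X\sim\mu$ and
$Y=X\pm r$ with an independent fair sign and $r\le1/2$, then the law of
$Y$ is at distance $r^2$ from $\mu$. The law of $(X,Y)$ is at distance
at least $r/\sqrt2$ from the diagonal coupling. So $\Gamma^*$ is at best
H\"older of order $1/2$ for the Hausdorff distance.
\item The constant in \eqref{eq:moment} diverges as $p\downarrow1$.
Theorem~\ref{th:curve} shows that along a single Lipschitz curve no
moment bound is needed for the distance $W$. We do not know whether one
selection can have modulus $C\eta\log(e+1/\eta)$ on the set of all pairs
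whose first absolute moments are at most one.
\end{enumerate}

\end{document}
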